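# From weak to strong with guaranteed convergence: two-scale order-dependent mappings and the one-dimensional Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct extrapolants that reproduce a perturbation series to order $N$ together with any fixed number of strong-coupling coefficients, and prove that they converge uniformly up to infinite coupling. They apply to every observable that obeys Watson's condition at weak coupling and is analytic along the coupling axis. The positions of its complex singularities need not be known. For the repulsive one-dimensional Fermi gas the error is eventually below $\exp(-N^\beta)$, for any prescribed $\beta<2/3$. For the same system we prove that order-dependent-mapping extrapolation has a nonzero error floor, both for the Möbius mapping with complex parameter and for the square-root mapping with positive parameter.

## I. Introduction

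Many observables can be expanded to high order at weak coupling, while only a few numbers are known at strong coupling. Let $g\ge0$ be the coupling and $s=1/g$. The perturbation series (PT) and the strong-coupling expansion (SCE) of an observable $F$ are

$$
F\simeq\sum_{k\ge0}c_kg^k\quad(g\to0),\qquad F\simeq\sum_{k\ge0}d_ks^k\quad(s\to0),\tag{1}
$$

with $d_0=\xi$. The constrained extrapolation problem asks for approximants $F_N$, built from $c_0,\dots,c_N$ and $d_0,\dots,d_M$ at fixed $M$, that converge to $F$ as $N\to\infty$.

Wellenhofer, Phillips, and Schwenk [1,2] proposed order-dependent-mapping extrapolation (ODME) for this problem. (Their variable is $x=-g$.) It uses $d_1$ and $d_2$ to fix the parameter in the order-dependent mapping (ODM) of Seznec and Zinn-Justin [3]. They obtained accurate low-order results for dilute Fermi gases and left open under which conditions the method works.

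The closest convergence results are those of Guida, Konishi, and Suzuki [4], who treat mappings $g\propto w/(1-w)^a$ with $1<a\le2$. Their proofs use analyticity in the whole cut coupling plane, and they reach $g=\infty$ by matching $a$ to the fractional powers in the SCE (see also the review [5]). For Fermi gases that analyticity is not established, and the SCE has integer powers. Optimal conformal methods [6] require the Riemann surface as input. Recent work on two-point Padé approximants [7] increases the order of both expansions.

Here we solve the constrained extrapolation problem for a general class of functions, which we show contains the energy of the 1D Fermi gas. We first define this class and prove that ODME saturates (Theorem 1). We then introduce a two-scale mapping and prove uniform convergence (Theorem 2), with an exponent that is essentially optimal for the class. The Appendix contains the analysis of the Bethe ansatz equation and the proof of Theorem 1.

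## II. PT and SCE details

### A. Analyticity class

For $\theta>\pi/2$, we say that $F\in\mathcal W(\theta)$ if it has the following two properties.

**(W1)** $F$ is real-analytic in $s$ at every point of $[0,\infty)$.

**(W2)** For some $S,K,B>0$, $F$ continues analytically to the sector $|s|>S$, $|\arg s|<\theta$ of the logarithmic Riemann surface, where

$$
\Big|F-\sum_{k<j}c_kg^k\Big|\le K\,j!\,(B|g|)^j\qquad\text{for all }j\ge0.\tag{2}
$$

Condition (W2) is Watson's condition [8], imposed only near $g=0$. It implies $|c_k|\le Kk!B^k$. At intermediate coupling, singularities may lie anywhere off the real axis.

For Theorem 1 we also need a standard form of factorial divergence.

**(J)** $F\in\mathcal W(\theta)$ with $\theta>5\pi/4$, and as $u\to\infty$ in $|\arg u|\le\pi/4$,

$$
\varphi(u)\equiv\frac{F(s=ue^{i\pi})-F(s=ue^{-i\pi})}{2\pi iu}=C_0u^\nu e^{-Au}[1+o(1)],\tag{3}
$$

with real constants $C_0\ne0$, $\nu$, and $A>0$.

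### B. 1D Fermi gas

Consider the balanced spin-1/2 gas with density $n$ and interaction $2c\,\delta(x)$, $c>0$. Its coupling is $g=c/n$. The Bethe ansatz [9,10] gives the energy density $E$ through

$$
\zeta(k)-\int_{-Q}^QR(k-k')\zeta(k')\,dk'=1,\qquad R(k)=\int\frac{d\omega}{2\pi}\frac{e^{i\omega k}}{1+e^{c|\omega|}},\tag{4}
$$

with $2\pi n=\int_{-Q}^Q\zeta\,dk$ and $2\pi E=\int_{-Q}^Qk^2\zeta\,dk$. The observable is $F=12E/(\pi^2n^3)$. Its PT can be generated to any order [10], and $(d_0,d_1,d_2)=(4,-16\ln2,48\ln^22)$ [1].

**Proposition 1.** *This $F$ belongs to $\mathcal W(\theta)$ for every $\theta<3\pi/2$. It satisfies (J) with $A=\pi^2$ and $\nu=-2$.*

This structure is expected from Refs. [10–12], and Eq. (3) reproduces the large-order behavior $|c_k|\propto(k-2)!/\pi^{2k}$ found in Ref. [10]. The Appendix supplies the estimates.

## III. Saturation of ODME approximants

The ODME approximants are

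$$
F_N^{\rm ODME}=\xi+\operatorname{Re}f_N,\qquad f_N=(1-w)\sum_{k=0}^Nh_kw^k,\tag{5}
$$

where the $h_k$ are matched to the PT of $F-\xi$. The main text of Ref. [1] uses two mappings for the 1D gas:

$$
\text{(a)}\quad w=\frac{g}{\alpha+g},\qquad\qquad\text{(b)}\quad w=\frac{g}{\alpha+\sqrt{\alpha^2+g^2}}.\tag{6}
$$

**Theorem 1.** *Let $F$ satisfy (J). There is a $\delta>0$ such that, for all sufficiently large $N$,*

$$
\sup_{g>0}\big|F_N^{\rm ODME}-F\big|\ge\delta .
$$

*This holds for mapping (a) with any $\alpha$ such that $\operatorname{Re}\alpha>0$, and for mapping (b) with any $\alpha>0$.*

In these ranges no rule for choosing $\alpha(N)$ gives uniform convergence, even one that uses the exact $F$.

The mechanism is as follows. Both mappings have $1-w\simeq\alpha s$. Factorial divergence forces $N\alpha$ to stay bounded, so the convergence factor $w^N\simeq e^{-N\alpha s}$ does not tend to zero. This is consistent with the observation in Ref. [1] that higher orders bring diminishing gains at large coupling.

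## IV. Method of two-scale mappings

A convergent mapping must instead have $N(1-w)\to\infty$ at fixed coupling. It must also be regular at $s=0$ and avoid the unknown singularities. For $a>1$ and small $\epsilon>0$ we therefore define

$$
s(w)=\frac{z^\epsilon(1+z)^{a-\epsilon}}{\epsilon\,w}-\epsilon,\qquad z=N^{1/a}(1-w).\tag{7}
$$

For $|z|\gg1$ this is the mapping of Ref. [3], $g\simeq(\epsilon/N)\,w/(1-w)^a$. For $|z|\ll1$ it compresses the unit disc into a thin neighborhood of the real $s$ axis. Avoiding singularities by such a thin domain is an idea from the classical theory of summation in the Mittag-Leffler star [8].

On $0<w<1$ the function $s(w)$ decreases from $\infty$ to $-\epsilon$ with nonzero derivative. Infinite coupling thus corresponds to an interior point $w_\infty<1$, at which the mapping is analytic. We define

$$
F_N=\sum_{k=0}^{N+M+1}h_kw^k .\tag{8}
$$

The coefficients $h_0,\dots,h_N$ are obtained by reexpanding the PT in $w$. The remaining $M+1$ are fixed by matching $d_0,\dots,d_M$ at $w_\infty$.

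This is a Hermite interpolation problem, so it has a unique solution. The approximant is real, linear in the input, and free of poles for $s>-\epsilon$. Taking $M=2$ uses the same input as ODME and reproduces $d_2$ exactly.

## V. Constrained extrapolation with two-scale mappings

### A. Uniform convergence

**Theorem 2.** *Let $F\in\mathcal W(\theta)$, $1<a<2\theta/\pi$, and $M\ge0$. There are $\epsilon_0,C>0$ such that, for all $0<\epsilon\le\epsilon_0$ and $N\ge1$,*

$$
\sup_{-\epsilon/2\le s\le\infty}|F_N-F|\le C\left(\frac{N^{1/a}}{b}\right)^{M+2}\exp\!\big(-bN^{1-1/a}\big),\qquad b=\epsilon^{3/\epsilon}.\tag{9}
$$

*In particular, the choice $\epsilon=1/\ln\ln N$, which does not depend on $F$, gives a uniform error of at most $\exp(-N^{1-1/a-o(1)})$.*

*Proof.* We adapt the contour method of Ref. [4]. Fix $0<\phi<\pi/2$ with $a\pi/2+2\phi<\theta$. Split the closed unit disc into $D_1$, where $|\arg w|\le\phi$, and $D_2$, where $|\arg w|\ge\phi$. In the disc we have $\operatorname{Re}z\ge0$ and hence $|1+z|\ge\max(1,|z|)$. Throughout, $\epsilon$ is small, and constants are independent of $\epsilon$ and $N$.

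*Step 1: $H(w)=F(s(w))$ is analytic and bounded in $D_1$.* If $|z|\ge\epsilon$, then

$$
|s+\epsilon|\ge\epsilon^{\epsilon-1}\ge\frac1{2\epsilon},\qquad|\arg(s+\epsilon)|\le\frac{a\pi}2+\phi ,
$$

so $s$ lies in the sector of (W2).

If $|z|\le\epsilon$, then also $|1-w|\le\epsilon$, and $|\arg(s+\epsilon)|\le(a+2)\pi\epsilon/2$. In this case $s$ lies either in that sector or within $O(\epsilon)$ of $[0,2S]$. By (W1), $F$ is analytic and bounded in a fixed neighborhood of $[0,2S]$. The two continuations agree because both start from the real axis.

*Step 2: the truncated PT is controlled in $D_2$.* There $|1-w|\ge\sin\phi$, so $|s+\epsilon|\ge N\sin^a\!\phi/(\epsilon|w|)$. For small $\epsilon$ this gives $B|g|\le|w|/(2N)$. Put $U(w)=\sum_{k\le N}c_kg(w)^k$. Then

$$
|U|\le2K\ \text{ in }D_2,\qquad|H-U|\le K|w|^{N+1}\ \text{ on }\Gamma_0,\tag{10}
$$

where $\Gamma_0$ consists of the two radial edges of $D_1$. The second bound uses Eq. (2) and $(N+1)!\le(2N)^{N+1}$.

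*Step 3: error formula.* Let $\Pi(\omega)=\omega^{N+1}(\omega-w_\infty)^{M+1}$, and let $\Gamma_1,\Gamma_2$ be the circular arcs of $D_1,D_2$. For $0<w<1$ with $w\ne w_\infty$, put $\chi(\omega)=1/[\Pi(\omega)(\omega-w)]$.

Apply the residue theorem to $H\chi$ in $D_1$ and to $U\chi$ in $D_2$, with a small disc around $0$ removed, and add the results. Since $H-U=O(\omega^{N+1})$ in $D_1$, the small circle contributes the residue of $U\chi$ at $0$.

In the residues at $0$ and $w_\infty$, the matching conditions allow us to replace $U$ and $H$ by $F_N$. Because $F_N\chi=O(\omega^{-2})$ at infinity, these two residues add up to $-F_N(w)/\Pi(w)$. The residue at $w$ is $H(w)/\Pi(w)$. Hence

$$
H(w)-F_N(w)=\frac{\Pi(w)}{2\pi i}\left[\int_{\Gamma_1}H\chi\,d\omega+\int_{\Gamma_2}U\chi\,d\omega+\int_{\Gamma_0}(H-U)\chi\,d\omega\right],\tag{11}
$$

with $\Gamma_0$ oriented as part of $\partial D_1$.

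*Step 4: estimate.* Let $s\ge-\epsilon/2$. Either $z\ge\epsilon$, or Eq. (7) gives

$$
z^\epsilon\ge\tfrac12\epsilon^2(1-\epsilon)(1+\epsilon)^{-a}\ge\epsilon^3 .
$$

In both cases $1-w\ge\Delta\equiv bN^{-1/a}$. This applies in particular to $w_\infty$. At that point Eq. (7) also gives $z^\epsilon\le\epsilon^2$, so $w_\infty\ge1-\epsilon$.

On the arcs, $|\chi|\le\Delta^{-M-2}$. On $\Gamma_0$ we use Eq. (10) together with $|\omega-w|\ge w\sin\phi$ and $|\omega-w_\infty|\ge w_\infty\sin\phi$. Equation (11) then gives

$$
|H-F_N|\le Cw^N\Delta^{-M-2}\le C\Delta^{-M-2}e^{-N\Delta},
$$

which is Eq. (9). For $\epsilon=1/\ln\ln N$ we have $b=N^{-o(1)}$, and the last statement follows. ∎

### B. Optimality of the exponent

Theorem 2 attains every exponent below $1-\pi/(2\theta)$. For $\theta<3\pi/2$, no method using the same input attains a larger exponent uniformly on the class.

To see this, take $2\theta/\pi<a'<3$ and define

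$$
\Phi_N(s)=\Big(\frac s{1+s}\Big)^{M+1}\int_0^\infty e^{-(1+s)t}\,\tanh^N\!\left[\frac{\ln(1+t)}{2(a'-1)}\right]dt .
$$

The hyperbolic tangent has modulus at most one for $|\arg(1+t)|\le(a'-1)\pi/2$. Cauchy's estimates, rotation of the integration path, and integration by parts show that $\Phi_N\in\mathcal W(\theta)$ with bounds independent of $N$.

The coefficients $c_0,\dots,c_N$ and $d_0,\dots,d_M$ of $\Phi_N$ all vanish. Keeping only $t\ge N^{1-1/a'}$ in the integral gives $\Phi_N(1)\ge\exp(-CN^{1-1/a'})$. The functions $F\pm\Phi_N$ have identical input, so any method errs by at least $\Phi_N(1)$ on one of them.

### C. Approximants for the 1D Fermi gas

Proposition 1 allows any $a<3$ in Theorem 2 and verifies the hypothesis of Theorem 1.

**Corollary.** *Let $F$ be the Bethe ansatz energy of the repulsive 1D Fermi gas and let $0<\beta<2/3$. Choose $1/(1-\beta)<a<3$, any fixed $M$, and $\epsilon=1/\ln\ln N$. Then, for all sufficiently large $N$,*

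$$
\sup_{0\le g\le\infty}|F_N-F|\le\exp(-N^\beta),
$$

*whereas the ODME approximants of Theorem 1 have a uniform error of at least $\delta$.*

With a small fixed $\epsilon$, the approximants also converge to the analytic continuation of the repulsive branch on an interval beyond infinite coupling.

The low-order accuracy of ODME can be retained. Let $F^{(0)}$ be a fourth-order ODME approximant. It is analytic on $0\le g\le\infty$, so $F-F^{(0)}\in\mathcal W(\theta)$. Apply Eq. (8) with $M=1$ to this difference and add $F^{(0)}$ back. The resulting sequence equals $F^{(0)}$ for $N\le4$, because all input for the difference vanishes at those orders. It converges to $F$ at the rate of Theorem 2.

## VI. Conclusions and future directions

Two-scale mappings solve the constrained extrapolation problem throughout $\mathcal W(\theta)$, with a stretched-exponential error that is uniform in the coupling. For the 1D Fermi gas they converge using the same input with which the ODME approximants of Theorem 1 saturate.

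The results have three limitations.

- The constant $b$ is very small, so Theorem 2 is a large-order statement. We have made no numerical comparison at low orders.
- Theorem 1 does not cover complex $\alpha$ in mapping (b), or the further mappings explored in Ref. [1].
- The PT of the 3D gas is conjectured to be non-Borel summable on the BCS side [10], in which case (W2) fails. We prove nothing for that system.

It would be useful to optimize the shape of the mapping (7) using known singularities, and to incorporate pairing contributions explicitly.

## Appendix

### 1. Bethe ansatz identities and property (W1)

The Fourier transform of $R$ is the product of $e^{-c|\omega|/2}$ and $1/[2\cosh(c\omega/2)]$. Hence $R>0$. Moreover $\int R=1/2$, and $R$ is analytic for $|\operatorname{Im}k|<c$. Write $\hat f=(1-R)^{-1}f$ on $[-Q,Q]$, so that $\zeta=\hat1$, and put $Z=\zeta(Q)\ge1$.

We need two standard identities (cf. Ref. [13]). For even $f$ and $h$, differentiating the integral equation gives $\partial_Q\int f\hat h=2\hat f(Q)\hat h(Q)$. Therefore

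$$
dn/dQ=Z^2/\pi,\qquad \mu\equiv dE/dn=\widehat{k^2}(Q)/Z .
$$

The function $\widehat{k^2}-\mu\zeta$ vanishes at $\pm Q$. Its $k$ and $Q$ derivatives are therefore $2\hat k$ and $-\zeta\,d\mu/dQ$, and it follows that $Z\,d\mu/dQ=2\hat k(Q)$.

Next, $(1-R)\zeta'=Z[R(k+Q)-R(k-Q)]$. Integrating this against $\hat k$ gives $Z\hat k(Q)=\pi n$. Thus $d\mu/dn=2\pi^2n/Z^4$, or equivalently

$$
\frac{d^2}{ds^2}(s^3F)=\frac{24s}{Z^4}.\tag{A1}
$$

After rescaling to $[-1,1]$, the operator in Eq. (4) is analytic in $Q/c$ near $[0,\infty)$. On that half-line its norm is at most $1/2$. So $s$ and $F$ are analytic in $Q/c$. Since $ds/d(Q/c)=Z^2/\pi\ge1/\pi$, property (W1) follows.

### 2. Wiener–Hopf equation

We use the factorization of Ref. [10], and the contour deformation and running coupling of Refs. [11,12]. Set $c=2\pi$ and

$$
G(p)=\frac{\sqrt{2\pi}\,(p/e)^p}{\Gamma(\frac12+p)} .
$$

For $\operatorname{Re}p\ge0$, both $G$ and $1/G$ are bounded, with $G(0)=\sqrt2$ and $G(\infty)=1$. For imaginary $p$, $G(p)G(-p)=1+e^{-2\pi|p|}$. Define

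$$
\tilde\zeta(p)=\int_{-Q}^Qe^{-pk}\zeta(k)\,dk,\qquad W(p)=G(p)\left[\frac1p+\int_0^\infty e^{-pk}(R*\zeta)(Q+k)\,dk\right].
$$

The function $W$ is analytic for $\operatorname{Re}p>0$. It equals $\sqrt2/p+O(\ln p)$ near $0$ and is $O(1/p)$ at infinity, with $pW\to Z$ as $p\to+\infty$. Transforming Eq. (4) gives, for imaginary $p$,

$$
-\tilde\zeta(p)=e^{-pQ}G(-p)W(p)+e^{pQ}G(p)W(-p).\tag{A2}
$$

Multiply by $e^{-pQ}/[2\pi iG(p)(p+q)]$, with $\operatorname{Re}q>0$, and take the principal-value integral up the imaginary axis. The three terms are treated as follows.

- The left side gives zero, by closing the contour to the right.
- The last term gives $W(q)-\sqrt2/(2q)$, by closing to the left.
- In the remaining term, $G(-p)/G(p)$ continues to $(1+e^{\pm2\pi ip})/G(p)^2$ in the upper and lower right quadrants. Folding the contour onto the positive axis gives another $-\sqrt2/(2q)$ and a discontinuity integral.

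The result is

$$
W(q)+\frac1\pi\int_0^\infty\frac{e^{-2pQ}\sin2\pi p}{G(p)^2}\,\frac{W(p)}{p+q}\,dp=\frac{\sqrt2}q .
$$

Define $v$ by $Q=1/(2v)+1-\ln v$, and put $p=vy$ and $\psi(y)=pW(p)/\sqrt2$. Then

$$
\psi+v\mathcal K\psi=1,\qquad(\mathcal K\psi)(y)=\int_0^\infty\kappa(y',v)\frac{y\,\psi(y')}{y+y'}\,dy',\tag{A3}
$$

where

$$
\kappa(y,v)=e^{-y}y^{-2vy}m(vy),\qquad m(p)=\frac{\sin\pi p}{\pi p}\,\frac{\Gamma(\frac12+p)}{\Gamma(\frac12-p)} .
$$

The boundary value is $Z=\sqrt2\,(1-v\int\kappa\psi\,dy')$.

With $\Lambda(y)=\sqrt{2\pi}\,e^{y/2}y^{vy}/\Gamma(\frac12+vy)$, Eq. (A2) becomes

$$
v\tilde\zeta(vy)=\frac{\sqrt2}y\big[\Lambda(y)\psi(-y)-\Lambda(-y)\psi(y)\big]=I_0+I_2y^2+\dots\tag{A4}
$$

By continuation this holds for $0\le\arg y\le\pi$, with $-y=ye^{-i\pi}$. Here $I_0=2\pi vn$ and $I_2=\pi v^3E$, so

$$
g=4\pi^2v/I_0,\qquad F=96I_2/I_0^3 .\tag{A5}
$$

### 3. Property (W2)

Fix $\theta<\theta'<3\pi/2$. Call a Banach-space-valued function *Gevrey* if it is analytic for small $|v|$ with $|\arg v|<\theta'$, and its $j$th derivative is bounded there by $C^{j+1}j!^2$.

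This property is preserved by products, bounded reciprocals, composition, and inversion of a function whose derivative is bounded away from zero. These are the standard closure properties of Gevrey classes (see Ref. [14] for inversion). By Taylor's formula the property implies bounds of the form (2).

Choose $0.4\pi<\beta_0<\pi/2$ with $\theta'<\pi+\beta_0$. Let $\mathcal K$ act on bounded analytic functions in the sector $|\arg y|<\beta_0$, where $y/(y+y')$ is bounded. For each $v$, integrate along a ray in this sector with $|\arg(vy')|\le\pi-\delta_0$, for a fixed small $\delta_0>0$. The result is independent of the ray.

The poles of $m$ are at $p=-\frac12,-\frac32,\dots$. At a fixed distance from them, the Stirling and reflection formulas give $|m(p)|\le C|p|^{2\operatorname{Re}p}e^{C|p|}$. Consequently

$$
|\kappa(y,v)|\le C\exp\big[-\operatorname{Re}y+C|y||v|\,(1+\big|\ln|v|\big|)\big].\tag{A6}
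$$

For $y$ on the ray, this bound holds on a disc of radius $\delta_1/(1+|y|)$ around $v$, if $\delta_1$ is small. Cauchy's estimate then gives

$$
|\partial_v^j\kappa|\le C^{j+1}j!\,(1+|y|)^je^{-|y|\cos\beta_0/2}.
$$

Integrating over $y$ shows that $\mathcal K$ is Gevrey. So are $\psi=(1+v\mathcal K)^{-1}1$ and $Z$. For small $v>0$, Eq. (A3) has a unique bounded solution on the positive axis, so this $\psi$ is the physical one.

To continue $\psi$ to $|y|=1$, $|\arg y|\le\pi$, use Eq. (A3) with the part $|y'|\le2$ of the contour bent onto the ray $\arg y'=\pm\pi/4$, taking the sign of $\arg y$. The denominator stays away from zero, so the continued values are uniformly Gevrey.

The left side of Eq. (A4) is even and entire in $y$. Its Taylor coefficients $I_0$ and $I_2$ are therefore Cauchy integrals over the upper unit half-circle, and they are Gevrey.

At $v=0$, Eq. (A4) equals $4\sinh(y/2)/y$, so $I_0=2$ and $I_2=1/12$. Hence $g=2\pi^2v[1+O(v)]$ can be inverted on the smaller sector $|\arg g|<\theta$. By Eq. (A5), $F$ is Gevrey in $g$, which proves (W2).

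### 4. Property (J)

Compare $v=\tau e^{\pm i\pi}$ for $|\arg\tau|\le0.3\pi$. The kernel $\kappa$ is the same in both cases, but the rays are $\arg y'=\mp0.4\pi$. Between them lie the poles $y_j=(j+\frac12)/\tau$.

Move both rays across $y_0$, to a wedge with vertex $1/\tau$ and legs parallel to the rays. The residue of $m$ at $-1/2$ is $2/\pi$, so the pole $y_0$ contributes the factor

$$
\mathcal R=2\pi i\operatorname{Res}_{y_0}\kappa=-2i\,\tau^{-2}e^{-1/(2\tau)} .
$$

By Eq. (A6), the wedge contribution is exponentially smaller.

Since $\psi_\pm=1+O(\tau)$, the resolvent identity gives $\psi_+-\psi_-=O(\tau\mathcal R)$. The formulas for $Z$ and $I_0$ then give

$$
Z_+-Z_-=\sqrt2\,\tau\mathcal R\,[1+o(1)],\qquad I_{0,+}-I_{0,-}=O(\tau\mathcal R).
$$

We need the discontinuity at fixed $s=-u$ rather than at fixed $\tau$. By Eq. (A5), the two corresponding values of $\tau$ differ by $O(\tau^2\mathcal R)$. This does not affect the leading discontinuity of $Z$, because $dZ/dv$ is bounded.

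Also, $1/(2\tau)=\pi^2u+\text{(real constant)}+o(1)$. The discontinuity of $Z^{-4}$ is therefore $iC_1ue^{-\pi^2u}[1+o(1)]$, with real $C_1\neq0$.

Finally, integrate Eq. (A1) twice from $u=\infty$. There are no integration constants, since by (W2) the discontinuity of $F$ decays faster than any power. That discontinuity is thus $iC_2u^{-1}e^{-\pi^2u}[1+o(1)]$, with real $C_2\ne0$. This proves (J) and completes the proof of Proposition 1. ∎

### 5. Proof of Theorem 1

Suppose that the uniform error tends to zero along a sequence of pairs $(N,\alpha)$, and put $\ell=N+1$. We show that $F$ would then be an entire function of $s$, which contradicts $\varphi\ne0$.

*Integral representation.* Apply Cauchy's theorem in $|s|>u_0$, with $u_0$ large and fixed. By Eq. (2), the PT coefficients of $F-\xi$ are $\int(-u)^k\varphi(u)\,du$. The contour consists of the ray $[u_0,\infty)$ and the circle $|u|=u_0$, on which $\varphi$ denotes a bounded density. Equation (3) then gives $|c_N|^{1/N}\sim N/(eA)$.

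By linearity, $f_N=\int r_N(u)\varphi(u)\,du$, where $r_N$ is the approximant $f_N$ for the function $1/(1+ug)$.

*The product $\ell\alpha$ is bounded.* By Bernstein's inequality, a polynomial of degree $d$ bounded by one on $[0,1]$ is bounded by $6^d$ on the unit disc. For mapping (b), apply this to $f_N$ as a polynomial in $w$. For mapping (a), apply it on $0\le g\le|\alpha|$ to the numerator of $\operatorname{Re}f_N$, whose denominator is $[(g+\alpha)(g+\bar\alpha)]^\ell$.

In both cases the analytic continuation of $F_N^{\rm ODME}$ is bounded by $C^N$ on $|g|=|\alpha|/2$. Cauchy's estimate gives $|c_N|\le(2C/|\alpha|)^N$, so $\ell\alpha$ is bounded.

Pass to a subsequence with $\ell\alpha\to T$. On compact sets of complex $s$ we then have $1-w\sim\alpha s$ and $w^\ell\to e^{-Ts}$. Below, "bounded" means uniformly in $N$ on such sets.

*Mapping (b).* Put $p=\sqrt{1+\alpha^2u^2}-\alpha u$ and $q=p(1+p)/(1+p^2)$. Partial fractions give

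$$
r_N=(1-w)\sum_{k=0}^N\big[q\,(pw)^k+(1-q)(-w/p)^k\big].
$$

On the circle, $p=1+O(1/N)$, so $r_N$ is bounded. On the ray, $0<p,q<1$. Summing the second geometric series there gives

$$
f_N=\text{bounded}-(1-w)(-w)^\ell\int_{u_0}^\infty\frac{(1-q)\,p^{1-\ell}}{p+w}\,\varphi\,du .
$$

Here $\varphi$ has one sign, and $p+w=(p+1)[1+O(1/N)]$. The last term is therefore $K_Nse^{-Ts}[1+o(1)]$, with $K_N$ independent of $s$. Convergence at $s=1$ forces $K_N$ to be bounded, so $f_N$ is bounded.

*Mapping (a).* Now

$$
r_N=(1-w)\sum_{k=0}^N[w(1-\alpha u)]^k=\frac s{s+u}\Big\{1-[w(1-\alpha u)]^\ell\Big\}.
$$

Put $t_1=1/|\alpha|$. Deform the ray into the segment from $u_0$ to $1/\alpha+t_1$, followed by the half-line $u=1/\alpha+t$, $t\ge t_1$. This path lies in $|\arg u|\le\pi/4$.

On the circle and the segment, $|1-\alpha u|\le1+|\alpha|u_0$, so these parts are bounded. If $T=0$, the half-line part is also bounded, because $|\alpha t|^\ell\le e^{\ell|\alpha|t}$. If $T\ne0$, we obtain

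$$
f_N=\text{bounded}+K_Ns\,\Psi(s;\alpha),\qquad\Psi(s;\alpha)=w^\ell\,\frac{J(s;\alpha)}{J(0;\alpha)},
$$

$$
J(s;\alpha)=\int_{t_1}^\infty t^\ell e^{-At}\,\frac{e^{Au}\varphi(u)}{s+u}\bigg|_{u=1/\alpha+t}dt .
$$

The positive weight $t^\ell e^{-At}$ concentrates within $O(\sqrt\ell)$ of $\max(t_1,\ell/A)$. By Eq. (3), the other factor is a power of $u$ up to $1+o(1)$. Hence $\Psi-e^{-\ell\alpha s}\to0$. If $T$ is real, this holds uniformly for $\ell\alpha$ in a small disc around $T$, with $t_1$ held fixed. In that case it also holds for divided differences in $\ell\alpha$.

For real $s$, $\operatorname{Re}(K_N\Psi)$ is a linear combination of

$$
\frac{\Psi(s;\alpha)+\Psi(s;\bar\alpha)}2\qquad\text{and}\qquad\frac{\Psi(s;\alpha)-\Psi(s;\bar\alpha)}{\ell(\alpha-\bar\alpha)},
$$

where the second function is read as a derivative when $\alpha$ is real. These two functions converge to linearly independent entire functions. (For real $T$ the limits are $e^{-Ts}$ and $-se^{-Ts}$.) Convergence of $\operatorname{Re}f_N$ on $1\le s\le2$ therefore bounds both coefficients. The analytic continuation of $\operatorname{Re}f_N$ is thus bounded.

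*Conclusion.* For both mappings, the approximants are analytic on discs of radius $1/|\alpha|\to\infty$ and bounded on compact sets. By Montel's theorem a subsequence converges to an entire function of $s$. This function equals $F$ for $s>0$, so $\varphi\equiv0$, contradicting (J). ∎
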